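\documentclass[11pt]{amsart}
\usepackage[top=2cm, bottom=2cm, left=2.7cm, right=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\ddiv}{div}

\title[Sharp Faber--Krahn stability from one level set]{A short proof of the
effective sharp stability of the Faber--Krahn inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guerra, Machado and Ramos recently showed that the Faber--Krahn deficit
controls the square of the Fraenkel asymmetry with a computable constant. We
give a short proof of their theorem, and of its Saint--Venant counterpart, with
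constants in closed form.

The quantitative isoperimetric inequality is applied to a single level set of a
test function, and one integration by parts carries the resulting bound to the
whole domain. The argument needs no strong isoperimetric inequality, no
reduction to bounded sets, no regularity theory and no Kohler--Jobin
inequality.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$ and $\Omega$ is an open subset of $\R^n$ with
$0<|\Omega|<\infty$. We write $B_r$ for the ball of radius $r$ about the origin
and $\omega_n=|B_1|$. By the theorem of Faber and Krahn, the first Dirichlet
eigenvalue
\[
 \lambda_1(\Omega):=\inf\Big\{\int_\Omega|\nabla u|^2\dd x:\
 u\in W^{1,2}_0(\Omega),\ \|u\|_{L^2}=1\Big\}
\]
is smallest, at fixed volume, for balls. In other words, the scale invariant
deficit
\[
 \delta_{\rm FK}(\Omega):=|\Omega|^{2/n}\lambda_1(\Omega)
 -\omega_n^{2/n}\lambda_1(B_1)
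\]
is nonnegative. The stability problem is to bound it from below in terms of the
\emph{Fraenkel asymmetry}
\[
 \A(\Omega):=\inf_{z\in\R^n}\frac{|\Omega\,\Delta\,(z+\Omega^*)|}{|\Omega|},
\]
where $\Omega^*$ is the centered ball with the volume of $\Omega$. We use the
same notation for measurable sets.

Fusco--Maggi--Pratelli~\cite{FMP09} obtained the lower bound
$c(n)\A(\Omega)^4$, and Brasco--De Philippis \cite[Theorem~2.10]{BD} the bound
$c(n)\A(\Omega)^3$, both with computable constants. The optimal exponent $2$
was reached by Brasco--De Philippis--Velichkov~\cite{BDV}, through a selection
principle and free boundary regularity, which give no value for the constant.
The optimal exponent with a computable constant is the recent theorem of
Guerra--Machado--Ramos~\cite[Theorem~1.1]{GMR}. They differentiate the
asymmetry of the level sets of the torsion function, and they bound the
derivative by the strong isoperimetric inequality of Fusco--Julin~\cite{FJ}, in
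an effective form extracted from Hensel--Laux~\cite{HL}. This treats sets of
bounded diameter. A truncation scheme, started from the cubic estimate, treats
general sets, and the Kohler--Jobin inequality passes from torsion to
$\lambda_1$. Their method has since been adapted to the fractional Laplacian by
Goldman--Novaga--Ruffini~\cite{GNR} and to fractional capacity by
Wang--Liu~\cite{WL}.

We show here that the geometric input of the nonsharp proofs is already enough
for the sharp result. That input is the quantitative isoperimetric
inequality~\cite{FMP08}, which we use with the constant of
Figalli--Maggi--Pratelli~\cite[Theorem~1.1]{FiMP}: every set $E\subset\R^n$ of
finite perimeter with $0<|E|<\infty$ satisfies
\begin{equation}\label{eq.iso}
 \A(E)^2\le\gamma_n^2\,\frac{\Per(E)-\Per(E^*)}{\Per(E^*)},
 \qquad \gamma_n:=\frac{181\,n^7}{(2-2^{1-1/n})^{3/2}}.
\end{equation}
Put $K_n:=5\gamma_n+8$. Let $\mu_1=j_{n/2-1,1}^2$ and $\mu_2=j_{n/2,1}^2$ be
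the first two Dirichlet eigenvalues of $B_1$, where $j_{\nu,1}$ is the first
positive zero of the Bessel function $J_\nu$.

\begin{theorem}\label{thm.FK}
Every open set $\Omega\subset\R^n$ with $0<|\Omega|<\infty$ satisfies
\[
 \A(\Omega)^2\le C_{\rm FK}(n)\,\delta_{\rm FK}(\Omega),
 \qquad
 C_{\rm FK}(n):=\frac{nK_n^2}{\omega_n^{2/n}\mu_1}\cdot
 \frac{\mu_2+\mu_1}{\mu_2-\mu_1}.
\]
\end{theorem}

The constant is computable, and it grows polynomially in $n$; see
Section~\ref{sec.comments}. We also recover \cite[Theorem~1.2]{GMR}, the
corresponding statement for the torsional rigidity
\[
 T(\Omega):=\sup\Big\{2\int_\Omega u\dd x-\int_\Omega|\nabla u|^2\dd x:\
 u\in W^{1,2}_0(\Omega)\Big\}.
\]

\begin{theorem}\label{thm.SV}
Every open set $\Omega\subset\R^n$ with $|\Omega|=\omega_n$ satisfies
\[
 \A(\Omega)^2\le\frac{2n^2K_n^2}{\omega_n}\,\bigl(T(B_1)-T(\Omega)\bigr).
\]
\end{theorem}

Both results come from one inequality for the symmetric decreasing
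rearrangement $u^*$ of a function $u$, which need not solve any equation. Let
\[
 S:=\{x\in\R^n:\ 1/2<|x|^n<1\}
\]
be the outer half of the unit ball. Note that $|x|^2>1/2$ on $S$.

\begin{theorem}\label{thm.main}
Let $|\Omega|=\omega_n$ and $0\le u\in W^{1,2}_0(\Omega)$. Let
$\phi\in W^{1,2}(B_1)$ satisfy $|\nabla\phi|\ge\kappa>0$ a.e.\ in $S$, and set
\[
 \D(u,\phi):=\int_\Omega|\nabla u|^2\dd x-\int_{B_1}|\nabla u^*|^2\dd x
 +\int_{B_1}|\nabla(u^*-\phi)|^2\dd x .
\]
Then
\[
 \A(\Omega)^2\le\frac{K_n^2}{\omega_n\kappa^2}\,\D(u,\phi).
\]
\end{theorem}

To deduce the first two theorems we take for $\phi$ the optimal function on the
ball. We use the P\'olya--Szeg\H{o} inequality (see \cite{BZ}): for $u$ as
above, $u^*\in W^{1,2}_0(B_1)$ and $\int|\nabla u^*|^2\le\int|\nabla u|^2$. In
the definitions of $\lambda_1$ and $T$ it suffices to consider $u\ge0$, since
$u$ may be replaced by $|u|$.

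\begin{proof}[Proof of Theorem~\ref{thm.FK}]
By scaling, let $|\Omega|=\omega_n$. Let $\phi=\phi(|x|)>0$ be the first
eigenfunction of $B_1$, with $\|\phi\|_{L^2}=1$. Integrating
$-\Delta\phi=\mu_1\phi$ over $B_r$ gives
\[
 -\frac{\phi'(r)}{r}=\frac{\mu_1}{n}\,\frac1{|B_r|}\int_{B_r}\phi\dd x .
\]
So $\phi$ decreases, hence so does the mean on the right, and
$|\phi'(r)|\ge r|\phi'(1)|$. Rellich's identity~\cite{R} reads
$n\omega_n\phi'(1)^2=2\mu_1$. We may therefore take
$\kappa^2=\mu_1/(n\omega_n)$.

Let $0\le u\in W^{1,2}_0(\Omega)$ with $\|u\|_{L^2}=1$. Put
$\eta=\int|\nabla u|^2-\mu_1$ and $a=\int u^*\phi\in[0,1]$. Expanding $u^*$ in
eigenfunctions of $B_1$,
\[
 \mu_1+\eta\ge\int_{B_1}|\nabla u^*|^2\dd x\ge\mu_1a^2+\mu_2(1-a^2),
 \qquad\text{so}\qquad 1-a\le1-a^2\le\frac{\eta}{\mu_2-\mu_1}.
\]
Since $\int\nabla u^*\cdot\nabla\phi=\mu_1a$, we get
\[
 \D(u,\phi)=\eta+2\mu_1(1-a)\le\frac{\mu_2+\mu_1}{\mu_2-\mu_1}\,\eta .
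\]
Now apply Theorem~\ref{thm.main}, and note that the infimum of $\eta$ over $u$
is $\omega_n^{-2/n}\delta_{\rm FK}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.SV}]
Take $\phi=(1-|x|^2)/(2n)$ and $\kappa^2=1/(2n^2)$. As $-\Delta\phi=1$, we have
$\int|\nabla\phi|^2=T(B_1)$ and $\int\nabla u^*\cdot\nabla\phi=\int u^*=\int u$.
Hence $\D(u,\phi)=\int|\nabla u|^2-2\int u+T(B_1)$, whose infimum over $u\ge0$
is $T(B_1)-T(\Omega)$. Theorem~\ref{thm.main} gives the claim.
\end{proof}

Theorem~\ref{thm.main} rests on the following observation. Suppose that a
$1$-Lipschitz function $v$ vanishes outside $\Omega$ and equals $1-R>0$ on
$B_R$. Then $v>0$ on $B_1$, so $B_1\subset\Omega$, and equality of the volumes
forces $\A(\Omega)=0$. Lemma~\ref{lem.transfer} is a version of this remark
which allows $L^1$ errors and is \emph{linear} in them. We build $v$ by
relabelling the levels of $u$ and cutting off at one level set that is nearly a
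ball. All the errors are then of order $\D(u,\phi)^{1/2}$, which gives the sharp
exponent.

Several ingredients come from earlier work. Applying quantitative isoperimetry
to level sets goes back at least to Hansen--Nadirashvili~\cite{HN}. Splitting a
deficit into the two parts of $\D$ is implicit in \cite{FMP09} and explicit in
\cite[Section~2]{GNR}. The idea that the oscillation of $|\nabla u|$ on level
sets should carry the asymmetry from interior levels to the boundary is due to
\cite{GMR}. The closest relative of Lemma~\ref{lem.transfer} that we know is
\cite[Lemma~4.1]{WL}, which also uses a radial vector field about a fixed center
and avoids \cite{FJ}. It bounds the asymmetry of a smaller level set by that of
a larger one, as is needed for capacity; for eigenvalues one needs the opposite
direction. Our contribution is Lemma~\ref{lem.transfer}, together with the
choice of $v$ that makes it applicable.

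Section~\ref{sec.prelim} collects standard facts and rewrites the
P\'olya--Szeg\H{o} deficit by completing a square. Theorem~\ref{thm.main} is
proved in Section~\ref{sec.proof}, and Section~\ref{sec.comments} discusses the
constants.

\section{Preliminaries and a level-set identity}\label{sec.prelim}

From now on $|\Omega|=\omega_n$, and functions in $W^{1,2}_0$ are extended by
zero to $\R^n$. For $0\le u\in W^{1,2}_0(\Omega)$ and $t>0$ put $E_t:=\{u>t\}$,
so that $\{u^*>t\}=E_t^*$. Since $|\Omega|=|B_1|$, the functions $u|_\Omega$
and $u^*|_{B_1}$ have the same distribution.

We use three textbook facts; see \cite[Chapter~3]{AFP}. First, two Sobolev
functions have the same gradient a.e.\ on the set where they agree. Second, if
$\Psi(s)=\int_0^s\psi$ with $\psi$ bounded and Borel, then
$\Psi(u)\in W^{1,2}_0(\Omega)$ and $\nabla\Psi(u)=\psi(u)\nabla u$ a.e. Third,
the coarea formula
\[
 \int_\Omega g(u)|\nabla u|\dd x=\int_0^\infty g(t)\Per(E_t)\dd t
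\]
holds for every Borel function $g\ge0$.

Write $u^*(x)=U(|x|)$. The profile $U$ is nonincreasing and locally absolutely
continuous on $(0,1]$, with $U(1)=0$. Its slope is a function of its value:
there is a Borel function $h:[0,\infty)\to[0,\infty)$ with
\begin{equation}\label{eq.h}
 |\nabla u^*|=h(u^*)\quad\text{a.e.\ in }B_1 .
\end{equation}
Indeed, set $h(t)=|U'(r)|$ if $U$ takes the value $t$ at exactly one point $r$
and $U'(r)$ exists, and set $h(t)=0$ otherwise.

The next identity is a form of the usual coarea proof of the
P\'olya--Szeg\H{o} inequality. The two terms on its left measure the two
familiar defects in that proof; compare \cite{BZ,CEFT} and the quantities
$D_H$, $D_I$ of \cite{GMR}.

\begin{lemma}\label{lem.identity}
If $g:[0,\infty)\to[0,\infty)$ is Borel and $g(u^*)\in L^2(B_1)$, then
\begin{multline*}
 \int_\Omega\bigl(|\nabla u|-g(u)\bigr)^2\dd x
 +2\int_0^\infty g(t)\bigl(\Per(E_t)-\Per(E_t^*)\bigr)\dd t\\
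 =\int_\Omega|\nabla u|^2\dd x-\int_{B_1}|\nabla u^*|^2\dd x
 +\int_{B_1}\bigl(|\nabla u^*|-g(u^*)\bigr)^2\dd x .
\end{multline*}
\end{lemma}

\begin{proof}
We have $\int_\Omega g(u)^2=\int_{B_1}g(u^*)^2<\infty$. By the coarea formula,
\[
 \int_\Omega\bigl(|\nabla u|-g(u)\bigr)^2\dd x+2\int_0^\infty g(t)\Per(E_t)\dd t
 =\int_\Omega|\nabla u|^2\dd x+\int_\Omega g(u)^2\dd x .
\]
Subtract the same formula for $u^*$ on $B_1$.
\end{proof}

\section{Sharp stability from a single level set}\label{sec.proof}

We first prove the quantitative form of the observation made in the
introduction.

\begin{lemma}\label{lem.transfer}
Let $v\in W^{1,2}_0(\Omega)$ satisfy $0\le v\le M$, and suppose that $v=M$ on a
measurable set $E\subset\Omega$ with $|E|>0$. Then
\[
 \A(\Omega)\le(2+nM)\,\A(E)+\frac2{|E|}
 \left(\int_\Omega(|\nabla v|-1)_+\dd x
 +\int_{B_1\setminus E^*}(1-|\nabla v^*|)_+\dd x\right).
\]
\end{lemma}

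\begin{proof}
Write $E^*=B_R$, where $0<R\le1$, and let $\partial_r$ be the radial
derivative. Set
\[
 f:=(v^*-v)_+,\qquad N:=B_R\setminus E,\qquad
 e:=(|\nabla v|-1)_++(1-|\nabla v^*|)_+\one_{B_1\setminus B_R}.
\]
Then $f\in W^{1,2}(\R^n)$ and $f=0$ outside $B_1$.

In $B_R$ we have $v^*=M$, so $f=M-v$, which vanishes on $E$. Hence
\begin{equation}\label{eq.inner}
 f\le M\one_N\quad\text{and}\quad\partial_rf\le\one_N+e
 \qquad\text{a.e.\ in }B_R .
\end{equation}
In the remaining shell,
\begin{equation}\label{eq.outer}
 \partial_rf\le e-\one_{\R^n\setminus\Omega}
 \qquad\text{a.e.\ in }B_1\setminus B_R .
\end{equation}
To see this, recall that $\partial_rv^*=-|\nabla v^*|$. At a.e.\ point of the
shell this gives $\partial_rf\le(|\nabla v|-|\nabla v^*|)_+\le e$. At a.e.\
point of the shell outside $\Omega$ we have $f=v^*$, and so
$\partial_rf=-|\nabla v^*|\le e-1$.

Consider the Lipschitz vector field $X(x):=x/\max\{|x|,R\}^n$. It satisfies
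$\ddiv X=nR^{-n}\one_{B_R}$ and $|X|\le R^{-n}$, while $|X|\ge1$ in
$B_1\setminus B_R$. By \eqref{eq.inner} and \eqref{eq.outer},
\begin{align*}
 0=\int_{\R^n}\ddiv(fX)\dd x
 &=\int_{B_1}\bigl(f\ddiv X+|X|\,\partial_rf\bigr)\dd x\\
 &\le R^{-n}\Big((1+nM)|N|+\int_{\R^n}e\dd x\Big)
 -\bigl|(B_1\setminus B_R)\setminus\Omega\bigr| .
\end{align*}
Since $B_R\setminus\Omega\subset N$, it follows that
\[
 |B_1\setminus\Omega|\le R^{-n}\Big((2+nM)|N|+\int_{\R^n}e\dd x\Big).
\]
Equality of volumes gives $|\Omega\Delta B_1|=2|B_1\setminus\Omega|$ and
$|E\Delta B_R|=2|N|$. Multiplying by $2/\omega_n$, we obtain
\[
 \A(\Omega)\le(2+nM)\frac{|E\Delta B_R|}{|E|}+\frac2{|E|}\int_{\R^n}e\dd x .
\]
Translating $\Omega$, $E$ and $v$ together changes neither $\A(\Omega)$ nor
$\int e$. The infimum over translations gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Dividing $u$ and $\phi$ by $\kappa$, we may assume $\kappa=1$. Write
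$\D(u,\phi)=\omega_n\varepsilon^2$ with $\varepsilon\ge0$. We must show that
$\A(\Omega)\le K_n\varepsilon$. As $\A(\Omega)\le2$ and $K_n\ge8$, we may
assume $\varepsilon\le1/4$. On $S$ we have
$(1-|\nabla u^*|)_+\le|\nabla(u^*-\phi)|$, so
\begin{equation}\label{eq.budget}
 \int_\Omega|\nabla u|^2\dd x-\int_{B_1}|\nabla u^*|^2\dd x
 +\int_S(1-|\nabla u^*|)_+^2\dd x\le\omega_n\varepsilon^2 .
\end{equation}
In particular, by the P\'olya--Szeg\H{o} and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq.slope}
 \int_S(1-|\nabla u^*|)_+\dd x\le\omega_n\varepsilon .
\end{equation}

\smallskip
\emph{Step 1: choice of the level.} Put $\tau:=1/(4n)$. By polar coordinates
and \eqref{eq.slope},
\[
 n\omega_nU(2^{-1/n})=\int_S\frac{|\nabla u^*|}{|x|^{n-1}}\dd x
 \ge|S|-\omega_n\varepsilon\ge\frac{\omega_n}4 .
\]
Thus $u^*\ge\tau$ on $B_1\setminus S$. With $h$ from \eqref{eq.h}, define
\[
 g:=\max\{h,\one_{[0,\tau)}\}.
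\]
Then $0\le g(u^*)-|\nabla u^*|\le(1-|\nabla u^*|)_+\one_S$ a.e.\ in $B_1$. So
the right-hand side in Lemma~\ref{lem.identity} is at most
$\omega_n\varepsilon^2$, by \eqref{eq.budget}. Since $g\ge1$ on $[0,\tau)$ and
$\Per(E_t)\ge\Per(E_t^*)$ for all $t>0$, we find
\begin{equation}\label{eq.two}
 \int_\Omega\bigl(|\nabla u|-g(u)\bigr)^2\dd x
 +2\int_0^\tau\bigl(\Per(E_t)-\Per(E_t^*)\bigr)\dd t\le\omega_n\varepsilon^2 .
\end{equation}
We can therefore fix $t\in(0,\tau)$ with
$\Per(E_t)-\Per(E_t^*)\le2n\omega_n\varepsilon^2$. The ball $E_t^*$ contains
$B_1\setminus S$, so $|E_t|\ge\omega_n/2$ and $\Per(E_t^*)\ge n\omega_n/2$.
Now \eqref{eq.iso} gives
\[
 \A(E_t)\le2\gamma_n\varepsilon .
\]

\smallskip
\emph{Step 2: passage to $\Omega$.} Define
\[
 v:=\Psi(u),\qquad
 \Psi(s):=\int_0^{\min\{s,t\}}\frac{\mathrm d\sigma}{g(\sigma)},\qquad
 M:=\Psi(t).
\]
On $[0,t]$ we have $g=\max\{h,1\}\ge1$. Hence $v\in W^{1,2}_0(\Omega)$,
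$0\le v\le M\le1/(4n)$, and $v=M$ on $E_t$. Moreover $v^*=\Psi(u^*)$, because
$\Psi$ is continuous and nondecreasing. The chain rule gives, almost
everywhere,
\[
 (|\nabla v|-1)_+\le\bigl||\nabla u|-g(u)\bigr|\quad\text{in }\Omega,
 \qquad
 |\nabla v^*|=\frac{|\nabla u^*|}{g(u^*)}=\min\{|\nabla u^*|,1\}
 \quad\text{in }B_1\setminus E_t^* .
\]
So each of the two integrals in Lemma~\ref{lem.transfer}, with $E=E_t$, is at
most $\omega_n\varepsilon$. For the first this follows from \eqref{eq.two} and
Cauchy--Schwarz. For the second it follows from \eqref{eq.slope}, as
$B_1\setminus E_t^*\subset S$. We conclude that
\[
 \A(\Omega)\le\frac94\cdot2\gamma_n\varepsilon
 +\frac4{\omega_n}\cdot2\omega_n\varepsilon\le K_n\varepsilon .\qedhere
\]
\end{proof}

\section{Final comments}\label{sec.comments}

\subsection{The size of the constant}
The value of $\gamma_n$ played no role in the proof, so any constant admissible
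in \eqref{eq.iso} may replace it. The Bessel zeros can also be removed from
Theorem~\ref{thm.FK}. Testing $-\Delta\phi=\mu_1\phi$ against $1-|x|^2$ gives
$\mu_1\ge2n$. A second eigenfunction of $B_1$ has the form
$w=F(|x|)\,x_1/|x|$, whence
\[
 \mu_2\int_{B_1}w^2\dd x
 =\int_{B_1}\Big(|\partial_rw|^2+\frac{n-1}{|x|^2}\,w^2\Big)\dd x
 \ge(\mu_1+n-1)\int_{B_1}w^2\dd x .
\]
Consequently
\[
 C_{\rm FK}(n)=\frac{K_n^2}{\omega_n^{2/n}}
 \Big(\frac n{\mu_1}+\frac{2n}{\mu_2-\mu_1}\Big)
 \le\frac{5\,(5\gamma_n+8)^2}{\omega_n^{2/n}}=O(n^{18}).
\]

\subsection{Other eigenvalues}
Let $\lambda_{2,q}(\Omega)$ be defined like $\lambda_1(\Omega)$, with the
constraint $\|u\|_{L^q}=1$ for a subcritical exponent $q$. In
\cite[Section~5.1]{GMR}, following \cite{BDV}, the effective sharp stability of
$\lambda_{2,q}$ is derived from that of the torsion through a Kohler--Jobin
type inequality~\cite{B}. Theorem~\ref{thm.SV} can be inserted in that
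derivation without change.

\end{document}
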